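\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pc}{\mathcal P_\chi(G)}
\newcommand{\Tc}{\mathcal T_\chi(G)}
\newcommand{\CC}{\mathcal C}
\newcommand{\hA}{\widehat A}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Completions and hyperbolic actions of all finitely generated metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Balasubramanya, and Rasmussen asked for a classification of the cobounded hyperbolic actions of finitely generated metabelian groups. They suggested that some of these actions might be governed by closed submodules of completions of the commutator subgroup. We show that all the non-elementary ones are. For every finitely generated metabelian group and every Busemann character, we construct a completion whose closed submodules classify the actions up to mutual approximation. No continuous invariant gives a finer classification, and for actions on proper spaces ours is exact. Actions on trees are classified in the same way by the submodules of a Noetherian module. For $\Z\wr\Z$ the answer is a lattice of divisors together with one dense class. We also prove that a finitely generated amenable group has a non-elementary hyperbolic action if and only if its commutator subgroup is infinitely generated or exponentially distorted.
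\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about infinite groups comes from their actions on Gromov hyperbolic spaces, and for a given group one would like to know all such actions. Abbott, Balasubramanya, and Osin \cite{ABO} organized the cobounded ones, up to coarsely equivariant quasi-isometry, into the poset $\mathcal H(G)$ of \emph{hyperbolic structures}. This poset has been computed for the groups $(\Z/n\Z)\wr\Z$ \cite{Bal}, the solvable Baumslag--Solitar groups \cite{AR1}, the Anosov mapping tori $\Z^2\rtimes\Z$ \cite{AR2}, and certain groups $\Z[1/k]\rtimes\Z^n$ \cite{ABR1}. Its overall shape is known for groups acting geometrically and positively on horocyclic products \cite{Cap}.

Abbott, Balasubramanya, and Rasmussen \cite{ABR2} found the algebra behind several of these computations. For a class of abelian-by-cyclic groups, they matched half of $\mathcal H(G)$ with the ideals of a completed ring. They then asked for a classification for metabelian groups with abelianization of higher rank \cite[Problem 1.10]{ABR2}, and suggested that certain structures might correspond to closed submodules of suitable completions of $[G,G]$. In this paper we find such a correspondence for all finitely generated metabelian groups and all of their non-elementary structures.

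Every non-elementary structure of a solvable group $G$ is quasi-parabolic: $G$ fixes a unique point at infinity, and the Busemann function there defines a character $G\to\R$. For a non-zero character $\chi$, let $\Pc$ be the set of structures having a fixed point at infinity whose character is a positive multiple of $\chi$. The problem is to describe each $\Pc$.

Taken literally, this problem has no reasonable answer. Already for $\Z\wr\Z$, no real-valued Borel invariant distinguishes all hyperbolic structures (Example \ref{ex:wild}). The same difficulty arises for unitary representations, and the remedy there is to identify two representations when each approximates the other \cite{Fell}. We do likewise. We topologize the non-elliptic structures by pointwise convergence of orbit metrics with uniform hyperbolicity and coboundedness constants (Definition \ref{def:top}). We write $X\approx Y$ if each of $X,Y$ lies in the closure of the other. Equivalently, no continuous map to a $T_0$ space separates them. Our classification is up to this relation of \emph{mutual approximation}.

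The completions are as follows. Let $G$ be finitely generated and let $A$ be an abelian normal subgroup such that $Q=G/A$ is nilpotent. The main case is that of a metabelian group with $A=[G,G]$. Let $\chi$ be a non-zero character vanishing on $A$; other characters carry no quasi-parabolic structure. Choose generators $a_1,\dots,a_m$ of the $\Z[Q]$-module $A$, and for $s>0$ put
\begin{equation}\label{eq:norm}
\|a\|_s=\inf\Big\{\sum_{q,i}|n_{q,i}|\,e^{-s\chi(q)}\ :\ a=\sum_{q,i}n_{q,i}\,qa_i\Big\},
\end{equation}
where the sums are finite and $n_{q,i}\in\Z$. Let $\hA=\hA_\chi$ be the Hausdorff completion of $A$ with respect to all of these seminorms.

\begin{thm}\label{thm:main}
With $G$, $A$, and $\chi$ as above, each $X\in\Pc$ determines a closed submodule $K(X)$ of $\hA$, and the following hold.
\begin{enumerate}
\item $X$ lies in the closure of $Y$ if and only if $K(X)\supseteq K(Y)$.
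\item The submodules $K(X)$ are exactly the submodules that are closed for some single seminorm $\|\cdot\|_s$. Thus $\Pc/{\approx}$ is isomorphic to the opposite of the poset of these submodules.
\item The map $K\mapsto\{X:K(X)\supseteq K\}$ is an inclusion-reversing bijection from the set of all closed submodules of $\hA$ to the set of non-empty closed subsets of $\Pc$ that are stable under joins.
\item If $Y$ contains an action on a proper space, then its closure is $\{X\in\Pc:X\preccurlyeq Y\}$, and $Y$ is the only structure with submodule $K(Y)$.
\end{enumerate}
\end{thm}

There is no hypothesis on the rank of $Q$ or on the Krull dimension of $A$, and the extension need not split.

For actions on trees the answer is purely algebraic. Let $\Tc\subseteq\Pc$ consist of the structures containing an action on an $\R$-tree, topologized using only limits of such actions. Let $\Gamma_\chi$ be the Novikov ring. It consists of the formal sums $\sum n_qq$ whose support meets each set $\{\chi\le c\}$ in finitely many elements.

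\begin{thm}\label{thm:trees}
The $\Gamma_\chi$-module $\Gamma_\chi\otimes_{\Z[Q]}A$ is Noetherian, and $\Tc/{\approx}$ is isomorphic to the opposite of the lattice of all of its submodules.
\end{thm}

For the groups $G(R,\gamma)$ of \cite{ABR2}, this module is the ring $\gamma^{-1}\widehat R$ whose ideals appear there. Here are two new examples; see Section \ref{sec:examples} for the proofs.

\begin{ex}\label{ex:ZZ}
For $G=\Z\wr\Z$, the completion is the ring of integral Laurent series that converge on the punctured unit disk. Some structures correspond to divisors supported on complex points of the disk, $p$-adic points of the disk, and prime numbers. Each of these is alone in its $\approx$-class. Every other element of $\Pc$ is dense in $\Pc$.
\end{ex}

\begin{ex}\label{ex:lamp}
If $G=(\Z/n\Z)\wr\Z^k$ and $\chi$ is injective on $\Z^k$, then $\Pc/{\approx}$ is isomorphic to the lattice of subgroups of $\Z/n\Z$. For $k=1$ this is the lattice found in \cite{Bal}.
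\end{ex}

Theorem \ref{thm:main} also shows that every non-elementary action of a metabelian group degenerates to one of three classical kinds, and it determines which characters occur.

\begin{cor}\label{cor:val}
Let $G$ be finitely generated and metabelian, with $A=[G,G]$. The closure of every quasi-parabolic structure contains a quasi-parabolic action on $\HH^2$, on $\HH^3$, or on an $\R$-tree, induced by an affine action of $G$ on a field with an absolute value. Moreover, $\Pc$ has a quasi-parabolic element if and only if there are such a field $F$ and a ring homomorphism $\psi\colon\Z[Q]/\operatorname{Ann}(A)\to F$ for which $-\log|\psi|$ restricts on $Q$ to a positive multiple of $\chi$.
\end{cor}

The non-archimedean absolute values here are those in the Bieri--Groves description of the Bieri--Strebel invariant \cite{BG}. Archimedean ones were added to that picture by Einsiedler, Kapranov, and Lind \cite{EKL}.

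Our methods settle the existence question well beyond metabelian groups. Recall that the distortion $\Delta(n)$ of a finitely generated subgroup $N\le G$ is the largest word length in $N$ of an element of $N$ that has length at most $n$ in $G$. We call it \emph{subexponential} if $\frac1n\log\Delta(n)\to0$.

\begin{thm}\label{thm:dist}
Let $G$ be any finitely generated group and let $N$ be a subgroup containing $[G,G]$. The following are equivalent.
\begin{enumerate}
\item $G$ has no quasi-parabolic structure whose Busemann pseudocharacter vanishes on $N$.
\item $N$ is finitely generated and has subexponential distortion in $G$.
\end{enumerate}
In particular, a finitely generated amenable group has no non-elementary action on a hyperbolic space if and only if its commutator subgroup is finitely generated and subexponentially distorted.
\end{thm}

This is the analogue for hyperbolic spaces of a theorem of Bieri, Neumann, and Strebel \cite{BNS} in the form given by Brown \cite{Bro}: $N$ is finitely generated exactly when there is no such action on an $\R$-tree. For solvable groups it was known that some finite index subgroup has a quasi-parabolic action unless the group is virtually nilpotent \cite[Proposition 3.7]{BFG}.

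We use commutativity of $A$ in an essential way in Theorem \ref{thm:main}, which leaves the following open.

\begin{prob}
Classify the hyperbolic structures of all finitely generated solvable groups up to mutual approximation.
\end{prob}

\subsection{About the proofs}

A quasi-parabolic action is described by an action by similarities on the punctured boundary. For our groups this boundary is the completion of $A$ for a seminorm $\nu$, and $K(X)$ is the kernel of $\nu$ on $\hA$. These seminorms are a quantitative form of the confining subsets of Caprace, Cornulier, Monod, and Tessera \cite{CCMT} and of the pseudo-valuations of \cite[Appendix B]{ABR2}. We pass between actions and seminorms using Frink's chain construction \cite{Fri} and the hyperbolic cone \cite{BS}, keeping track of constants so that limits correspond to limits.

The main step is to recover a closed set of structures from a kernel. Among the seminorms $\nu\le\|\cdot\|_s$ that represent elements of a closed, join-stable set, there is a largest one. Its maximality supplies the hypothesis of the iteration in Banach's open mapping theorem, so it is the distance to a closed submodule. A Mittag-Leffler argument then assembles the submodules obtained for different $s$.

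For Theorem \ref{thm:dist} we rescale the edges of a Cayley graph, in the spirit of Floyd \cite{Flo}, so that their lengths grow at a small exponential rate away from $N$. If shortest paths between points of $N$ stay near $N$, we get a distortion bound. If they do not, a limit of these paths produces a quasi-parabolic action.

\paragraph{Structure of the paper.} Section \ref{sec:background} defines the topology. Section \ref{sec:metrics} relates hyperbolic structures to actions by similarities, and Section \ref{sec:seminorms} turns these into seminorms. Section \ref{sec:examples} treats the examples. Theorem \ref{thm:main} is proved in Section \ref{sec:structure}, Theorem \ref{thm:trees} and Corollary \ref{cor:val} in Section \ref{sec:trees}, and Theorem \ref{thm:dist} in Section \ref{sec:dist}.

\section{Background}\label{sec:background}

Throughout, $G$ is a finitely generated group and a \emph{character} is a homomorphism to $\R$. We use the standard division of cobounded hyperbolic actions into elliptic, lineal, quasi-parabolic, and general type actions \cite[Section 4]{ABO}.

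\subsection{Hyperbolic structures and their limits}

\begin{defn}
A \emph{$D$-model} is a left-invariant pseudo-metric $d$ on $G$ such that any two points are joined by a $(1,D)$-quasi-geodesic and, for some $\delta\le D$,
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta
\end{equation}
for all $x,y,z,w\in G$. A \emph{model} is a $D$-model for some $D$.
\end{defn}

The orbit pseudo-metric of a cobounded action on a geodesic hyperbolic space is a model. Conversely, a model $d$ is quasi-isometric to the word metric of a large $d$-ball. The corresponding Cayley graph is hyperbolic, because $(G,d)$ maps isometrically into a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. Thus $d$ defines a structure $[d]\in\mathcal H(G)$, and every structure arises in this way. We have $[d]\preccurlyeq[d']$ if and only if every $d'$-ball is $d$-bounded.

\begin{defn}\label{def:top}
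A set $\CC$ of non-elliptic structures is \emph{closed} if the following holds for every $D$. Whenever $D$-models $d_n$ with $[d_n]\in\CC$ converge pointwise to an unbounded model $d$, we have $[d]\in\CC$.
\end{defn}

These are the closed sets of a topology. Note that forming a closure may require taking limits repeatedly. We order $\approx$-classes by inclusion of closures. Pointwise convergence is also the topology used for general type actions in \cite{OOR}, and spaces of uniformly hyperbolic pseudo-metrics on hyperbolic groups are studied in \cite{OR}.

\subsection{The Busemann character}

Let $d$ be a model for which $G$ fixes a point $\xi$ at infinity. Choose $z_n\in G$ converging to $\xi$ such that $\beta_0(g)=\lim(d(g,z_n)-d(1,z_n))$ exists for all $g$. By \eqref{eq:four}, these limits change by at most $\delta$ if $(z_n)$ is replaced by a translate. So $\beta_0$ is a quasimorphism of defect at most $\delta$. Its homogenization $\beta$ is the \emph{Busemann pseudocharacter}. It satisfies $|\beta-\beta_0|\le\delta$ and $|\beta(g)|\le d(1,g)$, and $\beta(g)>0$ exactly when $g$ is loxodromic with repelling point $\xi$; see \cite[Section 4.1]{Man}. Applying \eqref{eq:four} to $g,k,h,z_n$ gives
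\begin{equation}\label{eq:bus}
d(g,k)+\beta(h)\le\max\{d(g,h)+\beta(k),\ d(h,k)+\beta(g)\}+3\delta .
\end{equation}

For a non-zero character $\chi$, we say that $[d]\in\Pc$ if $\beta=c\chi$ with $c>0$ for some such $\xi$. This does not depend on the model. Indeed, the sign of $\beta(g)$ does not, and a pseudocharacter with the same signs as $\chi$ factors through the abelian group $G/\ker\chi$ and is a positive multiple of $\chi$.

An amenable group has no general type action, and all of its pseudocharacters are characters. So each of its non-elementary structures lies in some $\Pc$.

\section{Generalities on actions by similarities}\label{sec:metrics}

In this section $G$ is any finitely generated group. Fix a non-zero character $\chi$ and an element $t$ with $\chi(t)>0$. When $s>0$ is understood, we write $r(g)=e^{-s\chi(g)}$.

\begin{defn}
An \emph{$s$-metric} is a pseudo-metric $\sigma$ on $G$ with $\sigma(kg,kh)=r(k)\sigma(g,h)$ for all $g,h,k$. We put
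\[
\rho(g,h)=\sigma(g,h)+\max\{r(g),r(h)\},\qquad d_\sigma(g,h)=2\log\frac{\rho(g,h)}{\sqrt{r(g)r(h)}} .
\]
\end{defn}

This is the cone metric of \cite[Section 7]{BS}. The group $G$ acts by similarities on the Hausdorff completion $Z$ of $(G,\sigma)$. The contraction $t$ has a unique fixed point $z=\lim t^n$ in $Z$. Put $E=\sigma(1,t)/(1-r(t))$. Summing geometric series gives
\begin{equation}\label{eq:E}
\sigma(g,gz)\le E\,r(g),\qquad \sigma(g,gt^{-n})\le E\,r(gt^{-n})\quad(n\ge0).
\end{equation}

\begin{lem}\label{lem:cone}
Let $\sigma$ be an $s$-metric.
\begin{enumerate}
\item $d_\sigma$ is a $D$-model, where $D$ depends only on $s\chi(t)$ and an upper bound for $\sigma(1,t)$. Moreover $[d_\sigma]\in\Pc$.
\item The $s$-metric $\sigma'(g,h)=\sigma(gz,hz)$ defines the same structure. So does the $\alpha s$-metric $\sigma^\alpha$ for $0<\alpha\le1$.
\item The structure $[d_\sigma]$ is lineal if $G$ fixes $z$, and quasi-parabolic otherwise.
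\end{enumerate}
\end{lem}

\begin{proof}
(1) Left invariance is clear. Expanding the product shows that $\rho(g,h)\rho(h,k)\ge r(h)\rho(g,k)$, which is the triangle inequality for $d_\sigma$. The function $\rho$ also satisfies the triangle inequality. If $\rho(x,u)$ is the least of $\rho(x,u),\rho(x,w),\rho(y,u),\rho(y,w)$, it follows that $\rho(x,y)\rho(u,w)\le4\rho(y,u)\rho(x,w)$. By symmetry, \eqref{eq:four} holds with $\delta=2\log4$.

Given $g,h$, let $m,n\ge0$ be least such that $r(gt^{-m})$ and $r(ht^{-n})$ are at least $\rho(g,h)$. Both are then at most $\rho(g,h)/r(t)$. Consider the sequence
\[
g,\ gt^{-1},\ \dots,\ gt^{-m},\ ht^{-n},\ \dots,\ ht^{-1},\ h.
\]
By \eqref{eq:E}, $d_\sigma(gt^{-i},gt^{-j})=|i-j|\,s\chi(t)+O(1)$, and likewise for $h$. Also by \eqref{eq:E}, for $i\le m$ and $j\le n$ the ratio $\rho(gt^{-i},ht^{-j})/\rho(g,h)$ is bounded above and below. Hence $d_\sigma(gt^{-i},ht^{-j})=(m-i+n-j)\,s\chi(t)+O(1)$. All constants depend only on $s\chi(t)$ and a bound for $E$, so the sequence gives the required quasi-geodesic.

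By \eqref{eq:E} again, $d_\sigma(gt^{-n},t^{-n})$ is bounded in $n\geq 0$ for each $g$. So $G$ fixes the limit of $(t^{-n})$. For large $n$ we have $d_\sigma(g,t^{-n})-d_\sigma(1,t^{-n})=s\chi(g)+O(1)$, with error independent of $g$. Thus $\beta=s\chi$.

(2) By \eqref{eq:E}, $|d_\sigma-d_{\sigma'}|\le2\log(1+2E)$. Also $|d_{\sigma^\alpha}-\alpha d_\sigma|\le2\log2$.

(3) If $G$ fixes $z$, then $d_{\sigma'}(g,h)=s|\chi(g)-\chi(h)|$, which is lineal. If $gz\ne z$, then $d_{\sigma'}(t^n,gt^m)\ge(n+m)s\chi(t)-O(1)$ for $n,m\geq 0$. The rays $(t^n)$, $(gt^n)$, and $(t^{-n})$ then have three distinct limits.
\end{proof}

\begin{lem}\label{lem:frink}
Let $d$ be a model with Busemann character $\beta=c\chi$, where $c>0$. Suppose that $\varepsilon>0$ satisfies $3\delta\varepsilon\le2\log2$, and put $s=c\varepsilon$. Then there is an $s$-metric $\sigma$ with
\[
|d_\sigma-\varepsilon d|\le2\log4\qquad\text{and}\qquad\sigma(1,g)\le e^{\varepsilon d(1,g)} .
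\]
If $\delta=0$, then $\sigma$ is an ultrametric.
\end{lem}

\begin{proof}
Put $\rho_0(g,h)=\exp\big(\frac\varepsilon2(d(g,h)-\beta(g)-\beta(h))\big)$. By \eqref{eq:bus}, $\rho_0(g,k)\le2\max\{\rho_0(g,h),\rho_0(h,k)\}$. For $g\ne h$, let $\sigma(g,h)$ be the infimum of $\sum\rho_0(g_i,g_{i+1})$ over finite chains from $g$ to $h$, and let $\sigma(g,g)=0$. This is an $s$-metric, and Frink's lemma \cite{Fri} gives $\rho_0/4\le\sigma\le\rho_0$ off the diagonal.

Since $d(g,h)\ge|\beta(g)-\beta(h)|$, we have $\rho_0(g,h)\ge\max\{r(g),r(h)\}$, with equality on the diagonal. So $\rho_0/4\le\rho\le2\rho_0$ everywhere, which is the first estimate. The second follows from $\sigma\le\rho_0$. If $\delta=0$, then $\rho_0$ satisfies the ultrametric inequality, and $\sigma=\rho_0$ off the diagonal.
\end{proof}

In particular every element of $\Pc$ has the form $[d_\sigma]$. This description is compatible with limits.

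\begin{prop}\label{prop:limits}
Suppose that $D$-models $d_n$ with $[d_n]\in\Pc$ converge pointwise to an unbounded model $d$. After passing to a subsequence, there are $s>0$ and $s$-metrics $\sigma_n\to\sigma$, converging pointwise, with $[d_{\sigma_n}]=[d_n]$ and $[d_\sigma]=[d]$. In particular $\Pc$ is closed.
\end{prop}

\begin{proof}
Let $c_n\chi$ be the Busemann character of $d_n$. Since $c_n\chi(t)\le d_n(1,t)$, we may assume $c_n\to c\ge0$. If $c=0$, then \eqref{eq:bus} gives $d(g,k)\le\max\{d(g,h),d(h,k)\}+3D$. Taking $h$ to be an approximate midpoint shows that $d$ is bounded. So $c>0$.

For small $s$, Lemma \ref{lem:frink} applies to every $d_n$ with $\varepsilon=s/c_n$. The resulting $s$-metrics $\sigma_n$ are pointwise bounded and $G$ is countable, so a subsequence converges to an $s$-metric $\sigma$. In the limit, $|d_\sigma-(s/c)d|\le2\log4$.
\end{proof}

We will use the following observation several times.

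\begin{lem}\label{lem:subnormal}
Let a group $H$ act on a metric space by similarities, and let $t\in H$ be a strict contraction fixing a point $z$. If $\langle t\rangle$ is subnormal in $H$, for instance if $H$ is nilpotent, then $H$ fixes $z$.
\end{lem}

\begin{proof}
If a subgroup contains $t$ and fixes $z$, then $z$ is its only fixed point, so its normalizer fixes $z$. Now induct along a subnormal series.
\end{proof}

\section{Seminorms and completions}\label{sec:seminorms}

From here through Section \ref{sec:trees}, $A$ is an abelian normal subgroup of $G$ and $Q=G/A$ is nilpotent. Since $Q$ is finitely presented, $A$ is a finitely generated $\Z[Q]$-module under conjugation. If $\chi(A)\ne0$, we may take $t\in A$. Then $\langle t\rangle$ is subnormal in $G$, and $\Pc$ has no quasi-parabolic element by Lemmas \ref{lem:cone}, \ref{lem:frink}, and \ref{lem:subnormal}. We therefore assume that $\chi(A)=0$.

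\begin{defn}
An \emph{$s$-seminorm} on a $\Z[Q]$-module is a function $\nu$ with values in $[0,\infty)$ such that $\nu(a-a')\le\nu(a)+\nu(a')$ and $\nu(qa)=e^{-s\chi(q)}\nu(a)$ for all $q\in Q$.
\end{defn}

If $\nu$ is an $s$-seminorm and $0<\alpha\le1$, then $\nu^\alpha$ is an $\alpha s$-seminorm. Formula \eqref{eq:norm} defines an $s$-seminorm on $A$, and every $s$-seminorm $\nu$ on $A$ satisfies
\begin{equation}\label{eq:univ}
\nu\le\max_i\nu(a_i)\cdot\|\cdot\|_s .
\end{equation}
In particular,
\begin{equation}\label{eq:trans}
\|\cdot\|_s^{s'/s}\le\|\cdot\|_{s'}\qquad\text{for }s'\le s .
\end{equation}
Let $\hA_s$ be the Hausdorff completion of $A$ for $\|\cdot\|_s$. By \eqref{eq:trans} there are continuous maps $\hA_{s'}\to\hA_s$ for $s'\le s$, and $\hA=\varprojlim\hA_s$. The module $\hA_s$ is generated by $a_1,\dots,a_m$ over the Banach ring
\[
\Lambda_s=\Big\{\sum_{q\in Q} n_qq\ :\ n_q\in\Z,\ \sum|n_q|e^{-s\chi(q)}<\infty\Big\},
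\]
and $\|\cdot\|_s$ is the quotient norm from $\Lambda_s^m$. Likewise $\hA$ is a module over $\Lambda=\bigcap_s\Lambda_s$, and its closed $\Z[Q]$-submodules are $\Lambda$-submodules.

By \eqref{eq:univ}, every $s$-seminorm $\nu$ on $A$ extends continuously to $\hA_s$ and to $\hA$. For the same reason, a sequence of $s$-seminorms that converges pointwise on $A$ converges pointwise on $\hA$. We write $M_\nu$ for the Hausdorff completion of $(A,\nu)$.

After completing, the extension $G$ splits.

\begin{lem}\label{lem:cocycle}
There is a cocycle $b\colon G\to\hA$, meaning that $b(gh)=b(g)+g\,b(h)$, which restricts to the natural map on $A$ and satisfies $b(t)=0$.
\end{lem}

\begin{proof}
The operator $1-t$ is invertible on $\hA$, with inverse $\sum_{n\ge0}t^n$. Hence $H^*(\langle t\rangle,\hA)=0$. Applying the Hochschild--Serre spectral sequence along a subnormal series from $\langle t\rangle$ to $Q$ gives $H^*(Q,\hA)=0$. By the five-term exact sequence, the restriction map $H^1(G,\hA)\to\operatorname{Hom}_Q(A,\hA)$ is onto. So the natural map extends to a cocycle. Coboundaries vanish on $A$, and subtracting a suitable one makes $b(t)=0$.
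\end{proof}

For an $s$-seminorm $\nu$ on $A$, the formula $\sigma_\nu(g,h)=\nu(b(g)-b(h))$ defines an $s$-metric. We write $d_\nu$ for the associated model and put $X_\nu=[d_\nu]$. Note that $d_\nu(1,a)=2\log(1+\nu(a))$ for $a\in A$. By Lemma \ref{lem:cone}, $X_\nu$ is lineal exactly when $\nu=0$, and $X_{\nu^\alpha}=X_\nu$. In particular, any two seminorms may be assumed to have the same $s$.

\begin{prop}\label{prop:dict}
\
\begin{enumerate}
\item Every element of $\Pc$ has the form $X_\nu$.
\item For $s$-seminorms $\mu,\nu$, we have $X_\mu\preccurlyeq X_\nu$ if and only if $\mu\le C\nu$ for some $C$. Consequently $X_{\max\{\mu,\nu\}}$ is the join $X_\mu\vee X_\nu$ in $\Pc$.
\item A set $\CC\subseteq\Pc$ is closed if and only if, for every $s$, the set of $s$-seminorms $\nu$ with $X_\nu\in\CC$ is closed under pointwise limits.
\end{enumerate}
\end{prop}

For split extensions $A\rtimes\Z^n$, parts (1) and (2) are a reformulation of results in \cite{CCMT,ABR1} and \cite[Appendix B]{ABR2}.

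\begin{proof}
(1) Let $\sigma$ be an $s$-metric, with $Z$ and $z$ as in Section \ref{sec:metrics}. The subgroup $A$ acts on $Z$ by isometries. So $Q$ acts by similarities on the metric space associated to the pseudo-metric $\inf_{a\in A}\sigma(ax,y)$ on $Z$. By Lemma \ref{lem:subnormal} it fixes the image of $z$. This means that $Gz\subseteq\overline{Az}$, so $\overline{Az}$ is $G$-invariant.

Define $\nu(a)=\nu_\sigma(a)=\sigma(az,z)$. Since $A$ is abelian, $a$ moves every point of $\overline{Az}$ by the same amount. Hence $\nu(gag^{-1})=r(g)\sigma(ag^{-1}z,g^{-1}z)=r(g)\nu(a)$, and $\nu$ is an $s$-seminorm.

The map $a\mapsto az$ identifies $M_\nu$ isometrically with $\overline{Az}$. In these coordinates $g$ acts by $x\mapsto gx+b'(g)$, where $b'$ is a cocycle that extends the natural map on $A$ and vanishes at $t$. The difference between $b'$ and the image of $b$ is a cocycle $Q\to M_\nu$ vanishing at $t$. It defines an affine action of $Q$ on $M_\nu$ in which $t$ fixes $0$, so it vanishes by Lemma \ref{lem:subnormal}. Thus $\sigma(gz,hz)=\sigma_\nu(g,h)$, and $[d_\sigma]=X_\nu$ by Lemma \ref{lem:cone}(2).

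(2) If $\mu\le C\nu$, then $d_\mu\le d_\nu+O(1)$. Conversely, if $X_\mu\preccurlyeq X_\nu$, then $\mu$ is bounded by some $C$ on $\{\nu\le1\}$. Multiplying by powers of $t$ gives $\mu\le C\nu/r(t)$.

(3) If $\nu_n\to\nu$ pointwise, then $d_{\nu_n}\to d_\nu$ pointwise. These are $D$-models for a single $D$, since $\sigma_{\nu_n}(1,t)=0$. This proves one implication.

For the other, let $\sigma_n\to\sigma$ be given by Proposition \ref{prop:limits}. By \eqref{eq:E}, $\sigma_n(at^j,t^j)\to\nu_{\sigma_n}(a)$ as $j\to\infty$, uniformly in $n$. Hence $\nu_{\sigma_n}\to\nu_\sigma$ pointwise. By the proof of (1), these seminorms represent $[d_n]$ and $[d]$.
\end{proof}

\begin{defn}
For $X=X_\nu$, let $K(X)=\{x\in\hA:\nu(x)=0\}$.
\end{defn}

This is a closed submodule. By Proposition \ref{prop:dict}(2) it does not depend on the choice of $\nu$.

\section{Examples}\label{sec:examples}

We now apply Theorem \ref{thm:main} to wreath products, taking $A$ to be the base group. We also use Proposition \ref{prop:lc}, which is the precise form of part (4) of that theorem. Later sections do not depend on this one.

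\subsection{The group $\Z\wr\Z$}

Here $A=\Z[t^{\pm1}]$. Up to scaling, two characters vanish on $A$, and an automorphism exchanges them. So we take $\chi(t)=1$. Then $\hA=\Lambda$ is the ring of integral Laurent series converging on $0<|t|<1$.

A \emph{point} $x$ is one of the following objects. To each point and each $k\ge0$ we attach a locally compact ring $B_{x,k}$.
\begin{itemize}
\item A monic irreducible $f\ne t$ in $\R[t]$ with roots of modulus less than $1$. Here $B_{x,k}=\R[t]/(f^k)$.
\item A prime $p$ together with a monic irreducible $f\ne t$ in $\Q_p[t]$ with roots of absolute value less than $1$. Here $B_{x,k}=\Q_p[t]/(f^k)$.
\item A prime $p$. Here $B_{x,k}=(\Z/p^k\Z)((t))$.
\end{itemize}
A \emph{divisor} is a finite sum $\dd=\sum k_xx$ with $k_x\ge0$, and we put $B_\dd=\prod B_{x,k_x}$.

Let $\mathcal O_s=\bigcup_{s'<s}\Lambda_{s'}$. We use the following theorem of Harbater \cite{Har}; see also \cite[Lecture VII]{Sch}. The ring $\mathcal O_s$ is a principal ideal domain. Its non-zero primes correspond bijectively to the points $x$, where for points of the first kind the roots must have modulus at most $e^{-s}$. The prime $\mathfrak p_x$ is the kernel of the evaluation map $\mathcal O_s\to B_{x,1}$, which is onto.

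A generator $h$ of $\mathfrak p_x$ maps to a generator of the maximal ideal of $B_{x,k}$ for $k\geq1$. This is clear for points of the third kind. For the others, a failure would give $h'\in\mathfrak p_x$. Then $\mathfrak p_x$ would be stable under $d/dt$, and $h\neq0$ would vanish to infinite order at a root of $f$, which is impossible. By the Chinese remainder theorem, evaluation therefore induces
\begin{equation}\label{eq:harb}
\mathcal O_s\Big/\prod\mathfrak p_x^{k_x}\cong B_\dd .
\end{equation}

Given $\dd$, evaluation $\Lambda_s\to B_\dd$ is thus continuous and onto for small $s$. By the open mapping theorem for Polish groups, the quotient norm induces the topology of $B_\dd$. It restricts to an $s$-seminorm $\nu$ on $A$ with $M_\nu=B_\dd$. Put $X_\dd=X_\nu$. Then $K(X_\dd)=\ker(\Lambda\to B_\dd)$, so $X_\dd$ does not depend on $s$ by Proposition \ref{prop:lc}.

\begin{thm}\label{thm:ZZ}
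Let $G=\Z\wr\Z$. The map $\dd\mapsto X_\dd$ embeds the poset of divisors in $\Pc$, and the closure of $X_\dd$ is $\{X_{\dd'}:\dd'\le\dd\}$. Every other element of $\Pc$ is dense in $\Pc$.
\end{thm}

\begin{proof}
Since $A$ is dense in $B_\dd$, the closed submodules of $B_\dd$ are ideals. The ideals are the kernels of the maps $B_\dd\to B_{\dd'}$ for $\dd'\le\dd$. Any two divisors have a common upper bound, so Proposition \ref{prop:lc} gives the first two claims.

Let $X=X_\nu$ for an $s$-seminorm $\nu$. If $K(X)=0$, then $X$ is dense by Theorem \ref{thm:main}(1). Otherwise the kernel of $\nu$ on $\mathcal O_s$ is a non-zero ideal $\prod\mathfrak p_x^{k_x}$. Intersecting it with $\Lambda$ and using \eqref{eq:harb} gives $K(X)=K(X_\dd)$ for $\dd=\sum k_xx$. So $X=X_\dd$ by Proposition \ref{prop:lc}.
\end{proof}

For instance, the $t$-adic absolute value has zero kernel on $\Lambda$. So the standard Bass--Serre tree of $\Z\wr\Z$ is dense, and its closure contains actions on $\HH^2$ and $\HH^3$.

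It was known that wreath products with infinite lamp groups can have very large posets of hyperbolic structures \cite{ABO,Bal,BFZ}. The next example shows why some coarsening of equivalence is needed.

\begin{ex}\label{ex:wild}
For $n\ge1$ let $u_n=\frac14+\frac1{4n}$, and define $\alpha_n\in[\frac12,1]$ by $u_n^{\alpha_n}=\frac12$. For a set $J$ of positive integers, let $w_n=1$ if $n\in J$ and $w_n=1/n$ otherwise. Then
\[
\nu_J(f)=\sup_n\,w_n|f(u_n)|^{\alpha_n}
\]
is a $(\log2)$-seminorm on $A$. Integer polynomials are uniformly dense in $C[\frac14,\frac12]$ \cite{Fer}, so $f$ can be chosen close to $1$ at one $u_n$ and uniformly close to $0$ at all the others. It follows that $X_{\nu_J}=X_{\nu_{J'}}$ exactly when $J$ and $J'$ differ by a finite set. The map $J\mapsto d_{\nu_J}$ is Borel. By the zero--one law, any real-valued Borel function on models that depends only on the structure is constant on almost all of the $d_{\nu_J}$.
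\end{ex}

\subsection{Lamplighter groups of higher rank}

We verify Example \ref{ex:lamp}. Let $A=(\Z/n\Z)[\Z^k]$ and let $\chi$ be injective on $\Z^k$. Up to a factor of $n$, $\|f\|_s$ equals $\sum_{q\in\operatorname{supp}f}e^{-s\chi(q)}$. So $\hA$ is the ring of formal sums for which all of these series converge.

Suppose first that $n=p$ is prime. A non-zero $f\in\hA$ has a unique term on which $\chi$ is least, so $f=cq(1-u)$ with $\chi>0$ on the support of $u$. The support of $u^{p^j}$ consists of the $p^j$-th powers of the elements of $\operatorname{supp}u$. Hence $\|u^{p^j}\|_s\to0$ for each $s$. So $\sum u^i$ converges, and $\hA$ is a field.

If $n$ is a power of $p$, it follows that every element is a unit times a power of $p$. By the Chinese remainder theorem, for general $n$ the ideals of $\hA$ are the $m\hA$ with $m\mid n$. These are closed for every $\|\cdot\|_s$, so Theorem \ref{thm:main}(2) gives the claim.

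For $k\ge2$ and $n\geq 2$ the relation $\approx$ is not equality. Replacing the sum over the support by a maximum gives a different structure with the same kernel $0$.

\section{Structure of $\Pc$: closed submodules of $\hA$}\label{sec:structure}

For a closed submodule $K\subseteq\hA$, put $V(K)=\{X\in\Pc:K(X)\supseteq K\}$. For a submodule $L$ of $\hA$ or $\hA_s$, put $\dist_s(a,L)=\inf_{x\in L}\|a-x\|_s$. This is an $s$-seminorm bounded by $\|\cdot\|_s$.

\subsection{Constructing closed sets from submodules}

\begin{lem}\label{lem:V}
The set $V(K)$ is non-empty, closed, and stable under joins. Moreover $K=\bigcap_{X\in V(K)}K(X)$.
\end{lem}

\begin{proof}
The zero seminorm vanishes on $K$, and vanishing on $K$ is preserved by maxima and by pointwise limits. So the first claim follows from Proposition \ref{prop:dict}. The seminorms $\dist_s(\cdot,K)$ define elements of $V(K)$. By \eqref{eq:trans}, the intersection of their kernels is the closure of $K$, which is $K$.
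\end{proof}

\subsection{Constructing submodules from closed sets}

\begin{lem}\label{lem:down}
Let $\CC\subseteq\Pc$ be closed.
\begin{enumerate}
\item If $Y\in\CC$, $X\in\Pc$, and $X\preccurlyeq Y$, then $X\in\CC$.
\item If $\CC$ is the closure of a point, then $\CC$ is stable under joins.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $X=X_\mu$ and $Y=X_\nu$ with $\mu\le C\nu$. The seminorms $\max\{\mu,\nu/n\}$ all represent $Y$, and they converge to $\mu$.

(2) For $X\in\Pc$ let $\CC_X=\{W\in\Pc:W\vee X\in\CC\}$. This set is closed by Proposition \ref{prop:dict}(3), because powers and maxima commute with pointwise limits. Suppose that $\CC$ is the closure of $Y$. Then $Y\in\CC_Y$, so $\CC\subseteq\CC_Y$. For any $X\in\CC$ this says that $Y\in\CC_X$, and hence $\CC\subseteq\CC_X$.
\end{proof}

\begin{prop}\label{prop:key}
Every non-empty closed subset $\CC\subseteq\Pc$ that is stable under joins equals $V(K)$ for some closed submodule $K\subseteq\hA$.
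\end{prop}

\begin{proof}
Let $\mathcal N_s$ be the set of $s$-seminorms $\nu\le\|\cdot\|_s$ with $X_\nu\in\CC$. It contains $0$ by Lemma \ref{lem:down}(1), and it is closed under maxima and pointwise limits. Since $A$ is countable, the pointwise supremum $\nu_s$ of $\mathcal N_s$ is the limit of an increasing sequence in $\mathcal N_s$. So $\nu_s$ is the largest element of $\mathcal N_s$. Let $K_s$ be its kernel in $\hA_s$.

\medskip\noindent\textbf{Step 1: $\nu_s=\dist_s(\cdot,K_s)$.} Consider
\[
\mu(a)=\inf_{x\in A}\big(\|x\|_s+2\nu_s(a-x)\big).
\]
This is an $s$-seminorm with $\mu\le\|\cdot\|_s$ and $\nu_s\le\mu\le2\nu_s$. So $\mu\in\mathcal N_s$, and maximality forces $\mu=\nu_s$.

Now suppose that $\nu_s(a)<\eta$. Since $\mu(a)<\eta$, there is $x_0\in A$ with $\|x_0\|_s<\eta$ and $\nu_s(a-x_0)<\eta/2$. Repeating this, we find $x_j\in A$ with
\[
\|x_j\|_s<2^{-j}\eta\qquad\text{and}\qquad\nu_s(a-x_0-\dots-x_j)<2^{-j-1}\eta .
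\]
The sum $x=\sum x_j$ converges in $\hA_s$, with $\|x\|_s\le2\eta$ and $a-x\in K_s$. Thus $\nu_s\le\dist_s(\cdot,K_s)\le2\nu_s$. So $\dist_s(\cdot,K_s)\in\mathcal N_s$, and maximality gives equality.

\medskip\noindent\textbf{Step 2: for $s'<s$, the image $L$ of $K_{s'}$ in $\hA_s$ is a dense subset of $K_s$.} Put $\alpha=s'/s$. By \eqref{eq:trans}, $\nu_s^\alpha\in\mathcal N_{s'}$. Hence $\nu_s^\alpha\le\nu_{s'}$, and so $L\subseteq K_s$.

Let $\mu=\dist_s(\cdot,L)$. By \eqref{eq:trans} and Step 1, $\mu^\alpha\le\dist_{s'}(\cdot,K_{s'})=\nu_{s'}$. So $X_\mu\in\CC$ by Lemma \ref{lem:down}(1), and therefore $\mu\le\nu_s$. In particular $\mu$ vanishes on $K_s$, which means that $L$ is dense in $K_s$.

\medskip\noindent\textbf{Step 3: passing to the limit.} Let $K=\varprojlim K_s$, a closed submodule of $\hA$. The $K_{1/n}$ form an inverse sequence of complete metric spaces, with uniformly continuous maps that have dense images. By the Mittag-Leffler theorem \cite[Chapter II, \S3.5]{Bou}, $K$ has dense image in every $K_{1/n}$, and hence in every $K_s$. Therefore
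\[
\nu_s=\dist_s(\cdot,K)\qquad\text{for all }s>0 .
\]

Let $X\in\Pc$. By \eqref{eq:univ} we can rescale and write $X=X_\nu$ for an $s$-seminorm $\nu\le\|\cdot\|_s$. If $X\in\CC$, then $\nu\le\nu_s$, so $\nu$ vanishes on $K$. Conversely, if $\nu$ vanishes on $K$, then $\nu\le\dist_s(\cdot,K)=\nu_s$, so $X\in\CC$ by Lemma \ref{lem:down}(1). Hence $\CC=V(K)$.
\end{proof}

\subsection{Locally compact completions}

When the boundary is locally compact, radix expansions like those of \cite{ABR2} show that no limits are needed.

\begin{prop}\label{prop:lc}
Suppose that $M_\nu$ is locally compact. Then $V(K(X_\nu))=\{X\in\Pc:X\preccurlyeq X_\nu\}$, and taking kernels identifies this poset with the opposite of the poset of closed submodules of $M_\nu$. In particular, $K(X)=K(X_\nu)$ implies $X=X_\nu$.
\end{prop}

\begin{proof}
Powers of $t$ shrink the closed unit ball $U$ of $M_\nu$ into any neighborhood of $0$, so $U$ is compact. As $A$ is dense, $U\subseteq T+tU$ for a finite set $T\subseteq A$. So every element of $U$ is a sum $\sum_{n\ge0}t^nc_n$ with $c_n\in T$. These series also converge in $\hA$, and for each $s$ their $\|\cdot\|_s$-norms are uniformly bounded.

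Thus every $a\in A$ with $\nu(a)\le1$ is congruent modulo $K(X_\nu)$ to such a series. Any seminorm $\mu$ that vanishes on $K(X_\nu)$ is therefore bounded on $\{\nu\le1\}$. After passing to a common $s$ we get $\mu\le C\nu$, so $X_\mu\preccurlyeq X_\nu$. The reverse inclusion is clear.

Such a $\mu$ extends continuously to $M_\nu$. Let $L$ be its kernel there, and let $\bar\nu$ be the quotient norm on $M_\nu/L$. The function $\mu$ is continuous and positive on the compact set $\{r(t)\le\bar\nu\le1\}\subseteq M_\nu/L$. By homogeneity, $\mu$ and $\bar\nu$ agree up to a bounded factor. So $X_\mu=X_{\bar\nu}$ is determined by $L$. Every closed submodule arises from its quotient norm, and inclusion of submodules corresponds to reverse domination.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) is Lemma \ref{lem:V} together with Proposition \ref{prop:key}.

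For (1), the closure of $Y$ is contained in the closed set $V(K(Y))$. By Lemma \ref{lem:down}(2) and Proposition \ref{prop:key}, it equals $V(K)$ for some $K$. Since $Y\in V(K)$, we have $K\subseteq K(Y)$, and so $V(K)\supseteq V(K(Y))$.

For (2), the kernel of an $s$-seminorm is closed for $\|\cdot\|_s$ by \eqref{eq:univ}. Conversely, a submodule $K$ that is closed for $\|\cdot\|_s$ is the kernel of $\dist_s(\cdot,K)$.

For (4), suppose that $Y=X_\nu$ contains an action on a proper space with basepoint $o$. There is $R_0$ such that $\nu(a-a')\le R_0$ whenever $a,a'\in A$ and $d(ao,a'o)\le2$. For each $R$, the orbit of $o$ under $\{\nu\le R\}$ is bounded, so it is covered by finitely many unit balls. Hence $\{\nu\le R\}$ is a finite union of sets of $\nu$-diameter at most $R_0$. Multiplying by powers of $t$ shows that $\nu$-balls are totally bounded. So $M_\nu$ is locally compact, and Proposition \ref{prop:lc} applies.
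\end{proof}

\section{Elements of $\Pc$: valuations and actions on trees}\label{sec:trees}

\subsection{Proof of Theorem \ref{thm:trees}}

Write $\Gamma=\Gamma_\chi$. For non-zero $f\in\Gamma^m$, let $v(f)$ be the least value of $\chi$ on the support of $f$. Let $\operatorname{in}(f)\in\Z[Q]^m$ be the sum of the terms of that degree. Then $\Gamma^m$ is the completion of $\Z[Q]^m$ for the norm $e^{-v}$. The next lemma is the usual division argument with initial forms.

\begin{lem}\label{lem:noeth}
Every $\Gamma$-submodule $L\subseteq\Gamma^m$ is finitely generated and closed.
\end{lem}

\begin{proof}
The ring $\Z[Q]$ is left Noetherian \cite{Hall}. So there are $f_1,\dots,f_k\in L$ with $v(f_i)=0$ whose initial forms generate the same $\Z[Q]$-module as all the initial forms of $L$.

Let $f\ne0$ lie in the closure of $L$. Then $\operatorname{in}(f)$ is the initial form of an element of $L$. Hence $\operatorname{in}(f)=\sum c_i\operatorname{in}(f_i)$ with each $c_i\in\Z[Q]$ homogeneous of degree $v(f)$. Replacing $f$ by $f-\sum c_if_i$ strictly increases $v$, and we repeat.

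Every degree that occurs lies in $\chi(\operatorname{supp}f)+P$, where $P$ is the additive monoid generated by the sets $\chi(\operatorname{supp}f_i)$. This set has finitely many elements below any given bound. So the process stops or the degrees tend to infinity. In either case $f\in\sum\Gamma f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Put $\overline A=\Gamma\otimes_{\Z[Q]}A$. By Lemma \ref{lem:noeth}, $\overline A$ is Noetherian and all of its submodules are closed. It is also the Hausdorff completion of $A$ for the quotient $|\cdot|$ of the norm $e^{-v}$ on $\Z[Q]^m$. Every ultrametric $1$-seminorm on $A$ is bounded by a multiple of $|\cdot|$, and so has a kernel in $\overline A$. Every submodule is such a kernel, namely that of the distance to it.

Let $\nu$ be an ultrametric $1$-seminorm. The pairs $(x,\ell)\in M_\nu\times\R$, with $(x,\ell)\sim(y,\ell)$ when $\nu(x-y)\le e^{-\ell}$, form an $\R$-tree; compare \cite{Bro} and \cite[Section 7]{ABR2}. The group $G$ acts on it coboundedly by $g(x,\ell)=(gx+b(g),\ell+\chi(g))$. The orbit pseudo-metric at $(0,0)$ is given by the formula for $d_\nu$, with $\rho(g,h)$ replaced by $\max\{\sigma_\nu(g,h),r(g),r(h)\}$. It is within $2\log2$ of $d_\nu$ and depends continuously on $\nu$.

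Conversely, orbit pseudo-metrics of actions on trees have $\delta=0$. For these we may take $s=1$ in Lemma \ref{lem:frink} and Proposition \ref{prop:limits}, and the resulting metrics and seminorms are ultrametric. So Proposition \ref{prop:dict} holds for $\Tc$ and ultrametric $1$-seminorms. So does Lemma \ref{lem:down}, since maxima preserve the ultrametric inequality.

Let $\CC$ be the closure in $\Tc$ of a point $Y$. As in Proposition \ref{prop:key}, there is a largest ultrametric $1$-seminorm $\nu\le|\cdot|$ with $X_\nu\in\CC$. Let $K\subseteq\overline A$ be its kernel. Maximality gives
\[
\nu(a)=\inf_{x\in A}\max\{|x|,\,2\nu(a-x)\},
\]
and the iteration of Step 1 shows that $\nu$ is the distance to $K$. Hence $\CC$ consists of the structures whose kernel contains $K$. In particular the kernel of $Y$ contains $K$. On the other hand, containing the kernel of $Y$ is a closed condition, so it holds for $X_\nu$. Thus $K$ is the kernel of $Y$, and the theorem follows.
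\end{proof}

\subsection{Proof of Corollary \ref{cor:val}}

\begin{proof}[Proof of Corollary \ref{cor:val}]
Let $X=X_\nu$ with $\nu\ne0$ an $s$-seminorm. Then $W=\hA_s/\ker\nu$ is a non-zero finitely generated module over the commutative Banach ring $\Lambda_s$. Choose a maximal ideal $\mathfrak m$ with $W/\mathfrak mW\ne0$. Let $\psi\colon\Lambda_s\to F=\Lambda_s/\mathfrak m$ be the quotient map, and let $\lambda\colon W\to F$ be a non-zero $\Lambda_s$-linear map.

The ideal $\mathfrak m$ is closed, and every non-zero commutative Banach ring has a multiplicative seminorm bounded by its norm \cite[Theorem 1.2.1]{Ber}. So $F$ has an absolute value with $|\psi(f)|\le\|f\|_s$. Applying this to $q^{\pm1}$ gives $|\psi(q)|=e^{-s\chi(q)}$.

It follows that $\mu=|\lambda|$ is an $s$-seminorm on $\hA_s$, bounded by a multiple of $\|\cdot\|_s$. It is non-zero on $A$ and vanishes on $K(X)$. By Theorem \ref{thm:main}(1), $X_\mu$ is a quasi-parabolic structure in the closure of $X$. It is induced by the affine action $x\mapsto\psi(g)x+\lambda(b(g))$ on $F$.

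If $F$ is non-archimedean, then $\mu$ is ultrametric and $X_\mu\in\Tc$. Otherwise, by Ostrowski's theorem, $F$ is a subfield of $\C$ with a power of the usual modulus. The closure of $\lambda(A)$ is then a non-zero closed subgroup of $\C$ invariant under $\psi(t)^{\pm1}$, so it is a real line or all of $\C$. The group $G$ acts on it by Euclidean similarities, and $X_\mu$ is the resulting action on $\HH^2$ or $\HH^3$.

Since $\lambda(A)\ne0$, the map $\psi$ kills $\operatorname{Ann}(A)$. This proves one direction of the last statement. Conversely, given $\psi$ as in that statement, its kernel lies in the support of the finitely generated module $A$, so $A\otimes_\psi F\ne0$. There is then a non-zero $\Z[Q]$-linear map $\lambda\colon A\to F$, and $X_{|\lambda|}\in\Pc$ is quasi-parabolic.
\end{proof}

\section{Existence of quasi-parabolic structures: distortion}\label{sec:dist}

In this section $G$ is again any finitely generated group, with a finite symmetric generating set $S$.

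\begin{proof}[Proof of Theorem \ref{thm:dist}]
A pseudocharacter that vanishes on $N$ factors through the abelian group $G/N$, so it is a character. By Lemmas \ref{lem:cone} and \ref{lem:frink}, statement (1) is therefore equivalent to the following.
\begin{itemize}
\item[$(*)$] For every non-zero character $\chi$ vanishing on $N$ and every $s$-metric $\sigma$ for $\chi$, the group $G$ fixes the point $z\in Z$.
\end{itemize}

\medskip\noindent\textbf{(2) implies $(*)$.} The finitely generated group $N$ acts on $Z$ by isometries, so $\sigma(yz,z)$ is at most a constant $C$ times the word length of $y$ in $N$. For $x\in N$ this gives
\[
e^{ns\chi(t)}\sigma(xz,z)=\sigma(t^{-n}xt^nz,z)\le C\,\Delta(2n|t|_S+|x|_S).
\]
Since $\Delta$ is subexponential, $xz=z$. The abelian group $G/N$ acts on the fixed set of $N$, and it fixes $z$ by Lemma \ref{lem:subnormal}.

\medskip\noindent\textbf{$(*)$ implies (2).} Let $\pi\colon G\to\Z^k$ be the projection onto $G/N$ modulo torsion. Since $N$ has finite index in $\ker\pi$, we may assume that $N=\ker\pi$. Fix $\varepsilon>0$ and put $w(g)=e^{\varepsilon|\pi(g)|}$, using the Euclidean norm. Give each edge $\{g,h\}$ of the Cayley graph the length $w(g)+w(h)$. The graph is locally finite and all lengths are at least $2$, so shortest paths exist.

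We claim that there is $R$ such that every shortest path between two points of $N$ lies in $\{|\pi|\le R\}$. If not, there are such paths $\gamma_j$ and vertices $g_j$ maximizing $|\pi|$ on $\gamma_j$, with $|\pi(g_j)|\to\infty$. Pass to a subsequence so that $\pi(g_j)/|\pi(g_j)|$ converges to a unit vector $u$. Let $\chi(g)=-\langle u,\pi(g)\rangle$, a non-zero character vanishing on $N$. For each $g$,
\[
w(g_jg)/w(g_j)\longrightarrow e^{-\varepsilon\chi(g)}=r(g).
\]

The paths $g_j^{-1}\gamma_j$ pass through $1$, and their endpoints leave every finite set. So a subsequence converges to a bi-infinite edge path $(x_n)_{n\in\Z}$. By the choice of $g_j$, we have $r(x_n)\le1$ for all $n$. Let $\sigma$ be the path metric for the edge lengths $r(g)+r(h)$, which is an $\varepsilon$-metric for $\chi$. Every finite subpath of $(x_n)$ is shortest for these lengths, since a strictly shorter path would give a shortcut for $\gamma_j$ when $j$ is large.

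By $(*)$, $G$ fixes $z$. So \eqref{eq:E} gives
\[
\sum_{i=-n}^{n-1}\big(r(x_i)+r(x_{i+1})\big)=\sigma(x_{-n},x_n)\le E\big(r(x_{-n})+r(x_n)\big)\le2E .
\]
Hence $\sum r(x_i)$ converges, and $r(x_{\pm n})\to0$. The same inequality now shows that the left side tends to $0$. But the left side is positive and increasing. This contradiction proves the claim.

Let $L=\max_{g\in S}|\pi(g)|$, and let $x\in N$ have $|x|_S\le n$. A word geodesic from $1$ to $x$ has weighted length at most $2ne^{\varepsilon Ln}$. So a shortest path from $1$ to $x$ has at most $ne^{\varepsilon Ln}$ edges. By the claim, each of its vertices is within word distance $R'$ of $N$, where $R'$ depends only on $R$. Thus $x$ is a product of at most $ne^{\varepsilon Ln}$ elements of the finite set $\{y\in N:|y|_S\le2R'+1\}$.

It follows that $N$ is finitely generated and that $\limsup\frac1n\log\Delta(n)\le\varepsilon L$. The left side does not depend on the finite generating set of $N$, and $\varepsilon$ was arbitrary. This proves (2).

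\medskip
Finally, suppose that $G$ is amenable and take $N=[G,G]$. Every non-elementary action of $G$ is quasi-parabolic, and it yields a quasi-parabolic structure by \cite[Lemma 4.24]{ABO}. The Busemann pseudocharacter of this structure is a character, so it vanishes on $N$. The last statement of the theorem follows.
\end{proof}

\end{document}
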